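# A flexible polyhedron isometric to the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rigidity of embedded polyhedra whose intrinsic metric is convex, that is, whose planar angles add up to at most $2\pi$ at every vertex. By Cauchy's theorem, such a polyhedron is rigid if it bounds a convex body. We show that the intrinsic condition alone does not imply rigidity. We give two counterexamples: an embedded flexible polyhedron of non-negative curvature with 18 vertices, and an embedded flexible polyhedron isometric to the surface of the cube. The second comes from a general sufficient condition on the metric.

## 1. Introduction

A *flexible polyhedron* is a closed polyhedral surface in $\mathbb R^3$ that can change its shape continuously while each face moves as a rigid plate. Cauchy [8] proved that convex polyhedra are rigid, and Connelly [11] showed that they stay rigid when finitely many extra creases are drawn on them. Bricard [5] found flexible octahedra, all of which intersect themselves. The first embedded example is due to Connelly [9]. Steffen reduced the number of vertices to nine (see [2]), and Gallet, Grasegger, Legerský and Schicho [12] reduced it to eight. Further constructions appear in [3, 13].

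Convexity has an intrinsic counterpart. By Alexandrov's theorem [1], a polyhedral sphere is isometric to the surface of a possibly degenerate convex polyhedron if and only if its curvature is non-negative at every vertex. This leads to the intrinsic form of the rigidity problem:

*Is every embedded polyhedron that is isometric to a convex one rigid?*

For smooth closed surfaces of positive curvature the answer is yes, by the theorems of Hadamard and Cohn-Vossen. A convex polyhedron, however, has many non-convex isometric copies, as Burago and Zalgaller [7] showed. Bleecker [4] constructed continuous isometric deformations of convex polyhedra, but their creases travel over the surface, so they are not flexions. Steffen's polyhedron does not decide the question either, since it has two vertices with angle sum close to $402^\circ$. We know of no earlier answer.

We answer the question in the negative. In fact, the surface of a cube can be folded along finitely many creases into an embedded flexible polyhedron.

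The mechanism is classical. As in Steffen's polyhedron, two tetrahedra are joined by two crinkles, and our crinkles are cut from line-symmetric suspensions [3, 5, 10]. The new point is that the crinkles can be pleated so that the belt around the polyhedron becomes a piece of a flat cylinder while remaining embedded. The belt can therefore be drawn along a closed geodesic of a given surface. The remainder of that surface is then folded into four rigid caps, using a variant of the Burago–Zalgaller construction [7] with prescribed boundary.

Section 2 contains the definitions and the main statements. In Section 3 we construct the polyhedron with 18 vertices and its flexion, and in Section 4 we prove that it is embedded. Section 5 deals with the caps, and Section 6 with the cube. One technical lemma is postponed to the Appendix.

**Remark 1.1.** We do not claim that every convex polyhedron has a flexible isometric copy. That question remains open.

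## 2. Definitions

### 2.1. Polyhedral surfaces

A *polyhedral surface* is a compact surface glued from finitely many Euclidean triangles. The *curvature* at an interior point is $2\pi$ minus the total angle at that point. Points of non-zero curvature are *cone points*.

An *isometric embedding* is an injective map to $\mathbb R^3$ that is an isometry on each triangle of some finite triangulation. It is *flexible* if it belongs to a continuous family of isometric embeddings, all with the same triangulation, that are not all congruent. An embedded triangulated surface stays embedded under small motions of its vertices, so embeddedness has to be checked in one position only.

### 2.2. Compressible caps

A *cap* is a polyhedral disc bounded by three geodesic segments, its *sides*. Suppose that a cap $\Delta$ is triangulated so that each side is an edge. The three triangles that contain the sides are called *outer*, and the others *inner*. We require the third vertices of the outer triangles to be three distinct interior points.

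Let $f$ be a homeomorphism of $\Delta$ onto a planar triangle with the same side lengths, affine on each triangle of the triangulation. If $f$ shortens an edge $e$, the *defect* of $e$ is $\sqrt{|e|^2-|f(e)|^2}$.

**Definition 2.1.** The map $f$ is a *compression* if

1. every interior edge is strictly shortened;
2. in each outer triangle the two interior edges have equal defects;
3. in each inner triangle the three defects satisfy the strict triangle inequalities.

A cap that has a compression is *compressible*.

On each triangle, $f$ defines the quadratic form $\delta(X)=|X|^2-|df(X)|^2$. It is positive definite on inner triangles. On an outer triangle it equals $(d\lambda)^2$, where $\lambda\ge0$ is an affine function vanishing on the side. The *slope* of $f$ is the least $\Lambda$ such that $\delta(X)\le\Lambda^2|df(X)|^2$ on all triangles.

**Lemma 2.2.** *A compressible cap remains compressible under small changes of the edge lengths of its triangulation, and the slope remains bounded.*

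*Proof.* For an outer triangle, condition 2 says that the image of the third vertex lies on a certain line perpendicular to the side. This line depends continuously on the data. The three third vertices are distinct, so each image can be moved slightly onto its new line. The other conditions are open. ∎

### 2.3. Admissible surfaces

**Definition 2.3.** A polyhedral sphere $\Omega$ is *admissible* if it has an isometric involution $j$ and a simple closed geodesic $\gamma$, of length $4\ell$, with the following properties.

1. A neighborhood of $\gamma$ is a flat cylinder with Euclidean coordinates $(u,t)$, where $u\in\mathbb R/4\ell\mathbb Z$. In these coordinates $\gamma=\{t=0\}$ and $j(u,t)=(u+2\ell,-t)$.
2. In the half of $\Omega$ on the side $t>0$, the points $(0,0)$ and $(2\ell,0)$ are joined by a simple geodesic $\beta$ of length $2L<2\ell$. It avoids the cone points and meets $\gamma$ only at its ends.
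3. The two caps into which $\beta$ cuts this half, with corners $(0,0)$, $(2\ell,0)$, $(\pm\ell,0)$, are compressible.

**Theorem 1.** *Every admissible surface has a flexible isometric embedding in $\mathbb R^3$.*

**Theorem 2.** *The surface of the cube has a flexible isometric embedding in $\mathbb R^3$. So does the surface of every centrally symmetric convex polyhedron with eight vertices that is sufficiently close to the cube.*

## 3. A flexible polyhedron of non-negative curvature

Fix $0<L<\ell$ and put
$$w=\sqrt{\ell^2-L^2},\qquad \kappa=\frac{w^2}{2L^2}.$$
Let $L_\varepsilon$ be any numbers tending to $L$ as $\varepsilon\to0^+$. For small $\varepsilon>0$ we construct a polyhedron $\Sigma_\varepsilon$. All limits in Sections 3 and 4 are taken as $\varepsilon\to0^+$.

**Theorem 3.** *For small $\varepsilon$, the polyhedron $\Sigma_\varepsilon$ is an embedded flexible sphere with 18 vertices. Its curvature is positive at eight vertices and zero at the other ten.*

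### 3.1. The belt

On the flat cylinder $(\mathbb R/4\ell\mathbb Z)\times\mathbb R$ with the involution $j(u,t)=(u+2\ell,-t)$, mark the points
$$r=(0,0),\quad s=(2\ell,0),\quad d=(0,8\varepsilon),\quad e=(2\ell,8\varepsilon),$$
$$p=(\ell,(4+5\kappa)\varepsilon),\qquad q=(-\ell,(4-5\kappa)\varepsilon).$$
The *belt* is the region between the closed polygon $qdpe$ and its image under $j$. It is tiled by the following four polygons and their images under $j$:

- the parallelograms $qrpd$ and $peqs$, which are congruent with the vertices in this order;
- the triangles $r\,p\,j(q)$ and $r\,q\,j(p)$.

In the parallelogram $qrpd$ take the points
$$c_0=r,\quad c_1=(7\kappa\varepsilon^2/\ell,\,5\varepsilon),\quad c_2=(-4\kappa\varepsilon^2/\ell,\,6\varepsilon),\quad c_3=d.$$
For small $\varepsilon$, the six triangles $pc_{i-1}c_i$ and $qc_{i-1}c_i$, $i=1,2,3$, tile this parallelogram.

### 3.2. The main vertices

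Let $h\in[2\varepsilon,4\varepsilon]$ be a parameter, to be fixed in Subsection 3.3. Put
$$w_\varepsilon=\sqrt{\ell^2-L_\varepsilon^2+25\kappa^2\varepsilon^2},\qquad \eta=\frac{20\kappa\varepsilon^2}{w_\varepsilon},\qquad k=\sqrt{L_\varepsilon^2-h^2},$$
$$g=\frac{k}{L_\varepsilon}\sqrt{16\varepsilon^2-\eta^2},\qquad \zeta=\frac{hg}{k}.$$
Consider the half-turn $\sigma(x,y,z)=(-2\zeta-x,\,2\eta-y,\,z)$ and the points
$$\begin{aligned}
R&=(-k,0,-h), & S&=-R,\\
P&=(-\zeta,\eta+w_\varepsilon,g), & Q&=\sigma P=(-\zeta,\eta-w_\varepsilon,g),\\
D&=\sigma S=(-k-2\zeta,2\eta,h), & E&=\sigma R=(k-2\zeta,2\eta,-h).
\end{aligned}$$
We have $P\cdot S=Q\cdot S=0$ and $\zeta^2+\eta^2+g^2=16\varepsilon^2$. Hence, for every $h$,
$$\begin{gathered}
|PR|^2=|PS|^2=|QD|^2=|QE|^2=\ell^2+(4+5\kappa)^2\varepsilon^2,\\
|QR|^2=|QS|^2=|PD|^2=|PE|^2=\ell^2+(4-5\kappa)^2\varepsilon^2,\\
|P+Q|=8\varepsilon,\qquad |RS|=|DE|=2L_\varepsilon .
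\end{gathered}\tag{1}$$
Apart from $|RS|$ and $|DE|$, these are the lengths of the corresponding edges of the belt, where $j$ corresponds to $X\mapsto-X$.

### 3.3. The pleats

Put $O=(P+Q)/2$ and $o=(0,4\varepsilon)$. For a point $c=(u,t)$ of $qrpd$, a point $X=(x,y,z)$ satisfies $|XP|=|cp|$ and $|XQ|=|cq|$ if and only if
$$w_\varepsilon y=\ell u+5\kappa\varepsilon t,\qquad |X-O|^2=L_\varepsilon^2+|c-o|^2. \tag{2}$$
For $c=c_i$ this is a circle with axis $PQ$. It lies in a plane $y=y_i=O(\varepsilon^2)$ and has radius $\rho_i=L_\varepsilon+O(\varepsilon^2)$. The numbers $y_i,\rho_i$ do not depend on $h$. The circle of $c_0$ contains $R$, and that of $c_3$ contains $D$.

Points of two consecutive circles are at distance $|c_{i-1}c_i|$ when their angular coordinates about $PQ$ differ by $\alpha_i$, where
$$4\rho_{i-1}\rho_i\sin^2\frac{\alpha_i}{2}=|c_{i-1}c_i|^2-(y_i-y_{i-1})^2-(\rho_i-\rho_{i-1})^2 .$$
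Thus $L\alpha_i/\varepsilon$ tends to $5,1,2$ for $i=1,2,3$.

The angle between $R$ and $D$ about $PQ$ is continuous in $h$ and equals $2h/L+o(\varepsilon)$, uniformly in $h$. By the intermediate value theorem we can fix $h$ so that this angle equals $\alpha_1-\alpha_2+\alpha_3$. Then
$$\frac h\varepsilon\to3,\qquad \frac g\varepsilon\to4,\qquad \frac{\zeta}{\varepsilon^2}\to\frac{12}{L},\qquad \frac{\eta}{\varepsilon^2}\to\frac{10w}{L^2}. \tag{3}$$

Measure angles about $PQ$ from $R$ towards $D$. Let $C_0=R$, $C_1$, $C_2$, $C_3=D$ be the points of the four circles at the angles
$$0,\qquad \alpha_1,\qquad \alpha_1-\alpha_2,\qquad \alpha_1-\alpha_2+\alpha_3.$$
Their heights, divided by $\varepsilon$, tend to $-3,2,1,3$. Define the triangles
$$F_i^+=PC_{i-1}C_i,\quad F_i^-=QC_{i-1}C_i,\quad B^+=RP(-Q),\quad B^-=RQ(-P).$$
Let $F^\pm=\bigcup_iF_i^\pm$ and $F=F^+\cup F^-$.

By construction, $qrpd$ maps onto $F$ isometrically on each of its six triangles. By congruence, $peqs$ maps onto $\sigma F$. By (1), the triangles $r\,p\,j(q)$ and $r\,q\,j(p)$ map isometrically onto $B^+$ and $B^-$. We extend the map to the whole belt so that $j$ corresponds to $X\mapsto-X$. The pieces agree along their common edges.

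The polyhedron $\Sigma_\varepsilon$ is the image of the belt together with the four triangles $\pm(PDE)$ and $\pm(QDE)$. Its vertices are
$$\pm P,\ \pm Q,\ \pm D,\ \pm E,\qquad \pm R,\ \pm C_1,\ \pm C_2,\ \pm\sigma C_1,\ \pm\sigma C_2 .$$

### 3.4. The flexion

The next lemma is Bricard's symmetry argument.

**Lemma 3.1.** *The vertices of $\Sigma_\varepsilon$ have a continuous motion that preserves all edge lengths and changes $|PQ|$.*

*Proof.* Keep $R,S,P,-Q$ fixed, and rotate $Q$ and $-P$ about the line $RS$ through a small angle. The triangles $\pm B^+$ and $\pm B^-$ move rigidly. The distance $|PQ|$ changes, because $P,Q,R,S$ are not coplanar.

We extend this motion to the disc $F\cup\sigma F\cup PDE\cup QDE$, whose boundary is $PRQS$. The points $P,Q,C_{i-1},C_i$ are not coplanar. So we can move $C_1,C_2,C_3=D$ in turn, preserving the distances from $C_i$ to $P$, $Q$ and $C_{i-1}$.

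Take cylindrical coordinates $(y,\rho,\varphi)$ about the moving line $PQ$, with origin at the midpoint of $PQ$. Since $|DP|=|SQ|$ and $|DQ|=|SP|$, the points $D$ and $S$ have equal $\rho$ and opposite $y$. Hence the half-turn
$$(y,\rho,\varphi)\mapsto(-y,\ \rho,\ \varphi(D)+\varphi(S)-\varphi)$$
exchanges $P$ with $Q$ and $D$ with $S$. Initially it is $\sigma$. Let $E,\sigma C_1,\sigma C_2$ move as the images of $R,C_1,C_2$ under this half-turn. Then $\sigma F$ stays congruent to $F$, and $|DE|=|SR|$ is constant.

The opposite disc is treated in the same way. ∎

## 4. Absence of self-intersections

We prove more than embeddedness, in order to leave room for the caps. Fix $H>0$ and put $Y^\pm=(0,\pm w/2,H)$. Consider the solid tetrahedra $T^+=PDEY^+$ and $T^-=QDEY^-$, and let $T=T^+\cup T^-$.

**Theorem 4.** *Let $H>0$, and let $\varepsilon$ be sufficiently small. Consider the 28 triangles of the image of the belt and the four tetrahedra of $T\cup(-T)$. Any two of these simplices meet exactly in the convex hull of their common vertices.*

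### 4.1. Rescaled coordinates

A prime denotes the image under the isometry
$$-\sigma:(x,y,z)\mapsto(x+2\zeta,\,y-2\eta,\,-z).$$
Thus $P'=-Q$, $Q'=-P$, $C_0'=-E$ and $C_3'=R$. We call the 14 triangles of $F\cup F'\cup B^+\cup B^-$ *left*. Their negatives are the other 14 triangles, which we call *right*.

Introduce the affine functions
$$N_\pm=\frac{2k^2}{\varepsilon^2}\Big(-\frac xk\pm\frac y{w_\varepsilon}-1\Big),\qquad v=\frac{z+h}{\varepsilon},\qquad \xi=1+\frac xk .$$
At $C_i$, the second equation of (2) and the identity $k\zeta=hg$ give
$$2k(-x-k)=2hg+h^2+(t-4\varepsilon)^2-(z-g)^2+O(\varepsilon^4).$$
Together with the first equation of (2), this shows that $N_\pm$ tends to $30\pm32$ at $C_1$, to $28\pm26$ at $C_2$, and to $48\pm40$ at $D$. We also have $N_\pm(X')=N_\pm(X)-N_\pm(D)$. Using (3), we obtain the following limits.

| | $R$ | $C_1$ | $C_2$ | $D$ | $C_2'$ | $C_1'$ | $-E$ | $P$ | $Q$ | $-Q$ | $-P$ |
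|---|---|---|---|---|---|---|---|---|---|---|---|
| $N_+$ | 0 | 62 | 54 | 88 | −34 | −26 | −88 | 44 | ∗ | −44 | ∗ |
| $N_-$ | 0 | −2 | 2 | 8 | −6 | −10 | −8 | ∗ | 4 | ∗ | −4 |
| $v$ | 0 | 5 | 4 | 6 | 2 | 1 | 6 | 7 | 7 | −1 | −1 |
| $\xi$ | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 1 | 1 | 1 | 1 |

An asterisk marks a negative value of order $\varepsilon^{-2}$. At $-D$ and $-Y^\pm$, both $N_+$ and $N_-$ are negative of order $\varepsilon^{-2}$, while $v=O(\varepsilon^{-1})$ and $\xi=O(1)$.

### 4.2. Proof of Theorem 4

We say that an affine function *separates* two families of simplices if it is non-negative on the first, non-positive on the second, and the vertices of these families at which it vanishes are affinely independent. A simplex of the first family then meets a simplex of the second exactly in their common face.

By central symmetry, it suffices to treat the pairs in the following four steps.

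**Step 1: a left and a right triangle.** The function $x+\zeta z/g$ vanishes at $\pm P,\pm Q$. It is negative at all other vertices of left triangles and positive at all other vertices of right triangles. Each triangle meets its zero plane in one vertex or in one of the disjoint segments $[P,-Q]$ and $[Q,-P]$. The claim follows for these pairs.

**Step 2: two tetrahedra.** The function $y-2\eta$ separates $T^+$ from $T^-$. Now let
$$G=z+\frac{hx}{k}+\frac{3.8\,\varepsilon y}{w}.$$
By (3),
$$G(D)=G(E)=2\Big(\frac{3.8\,\varepsilon\eta}{w}-\frac{h\zeta}{k}\Big)\sim\frac{2(38-36)\varepsilon^3}{L^2}>0 .$$
Also $G(P)\sim7.8\varepsilon$, $G(Q)\sim0.2\varepsilon$ and $G(Y^\pm)\to H$. So $G>0$ on $T$, and $G<0$ on $-T$.

**Step 3: a left triangle and $T$.** At $R,C_1',C_2'$ the limits of $G/\varepsilon$ are $-6,-5,-4$. The other vertices of $F'$ belong to $-T$. So $G<0$ on $F'$, and $F'$ misses $T$.

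Let $G_+$ and $G_-$ be the signed vertical distances from the planes $PDE$ and $QDE$. At the vertices of $\Sigma_\varepsilon$,
$$G_\pm/\varepsilon=z/\varepsilon+3x/L\mp4y/w+o(1),$$
and both functions are positive at $Y^+$ and $Y^-$. Hence $G_\pm$ separates $T$ from $F^\pm\cup B^\pm$.

**Step 4: two left triangles, or a left triangle and $-T$.** The triangles $F_i^+$ and $F_i^-$ share an edge and are not coplanar, so they meet only in that edge. The plane $RPQ$ has an equation $v=(7+o(1))\xi$, and it separates $F$ from $B^+\cup B^-$. For the remaining pairs we use the following functions.

| First family | Second family | Sign $+$ | Sign $-$ |
|---|---|---|---|
| $F_2^\pm$ | $F_1^+,\ F_1^-$ | $N_+-8v+34\xi-22$ | $N_-+4v-14\xi-18$ |
| $F_3^\pm$ | $F_2^+,\ F_2^-$ | $N_+-17v+61\xi+14$ | $N_--3v+7\xi+10$ |
| $F_3^\pm$ | $F_1^+,\ F_1^-$ | $N_+-13v+47\xi$ | $N_--4\xi$ |
| $F^\pm$ | $F',\ -T$ | $N_++v$ | $N_-+v$ |
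| $B^\pm$ | $F',\ B^\mp,\ -T$ | $N_+-11v+33\xi$ | $N_--v+3\xi$ |
| $(F^\pm)'$ | $-T$ | $N_+-v-51\xi+94$ | $N_--v-11\xi+14$ |

Substitute the values from Subsection 4.1. For the sign $+$, the vertices of the two families at which the limit is zero are, row by row,
$$\{C_1,C_2,P\},\ \ \{C_2,D,P\},\ \ \{R,P\},\ \ \{R\},\ \ \{R,P,-Q\},\ \ \{-E,-Q\}.$$
For the sign $-$, exchange $P$ and $Q$. At every other vertex of the first family the limit is positive. At every other vertex of the second family it is negative or $-\infty$.

In each listed set, the limits of $(v,\xi)$ are affinely independent. So we can add a combination of $1,v,\xi$ with coefficients $o(1)$ to make the function vanish exactly on that set. For small $\varepsilon$ this changes no other sign, and the corrected function separates the two families.

The first three rows complete the pairs inside $F$, and therefore those inside the congruent set $F'$. The last three rows cover all other pairs. ∎

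### 4.3. Proof of Theorem 3

The polyhedron $\Sigma_\varepsilon$ is an annulus closed by two discs. It is embedded by Theorem 4 and flexible by Lemma 3.1.

The ten vertices $\pm R$, $\pm C_1$, $\pm C_2$, $\pm\sigma C_1$, $\pm\sigma C_2$ are interior points of the flat belt, so their curvature is zero. At each of the other eight vertices the angle of the belt tends to $\pi$. The triangles $PDE$ and $QDE$ tend to triangles with sides $\ell,\ell,2L$. Hence the total angle tends to $\pi+2\arcsin(L/\ell)$ at $\pm P,\pm Q$, and to $\pi+2\arccos(L/\ell)$ at $\pm D,\pm E$. Both limits are less than $2\pi$. ∎

## 5. Folding of the caps

**Theorem 5.** *Let $f$ be a compression of a cap $\Delta$, with slope $\Lambda$. Let $T$ be a tetrahedron with base $f(\Delta)$ whose dihedral angles at the base exceed $\arctan\Lambda$. Then there is an isometric embedding $\Delta\to T$ that agrees with $f$ on $\partial\Delta$.*

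We use the following result of Burago and Zalgaller [6], of which other proofs are given in [15, 16]: *every triangulation of a closed polyhedral surface has a subdivision into acute triangles.* As in [7], we raise the circumcenters and the edge midpoints of an acute triangulation. Here the triangulation is acute for the form $\delta$ rather than for the metric of $\Delta$. Related decompositions are used for piecewise isometric maps in [14].

### 5.1. Proof of Theorem 5

Let $f(\Delta)$ be horizontal, with $T$ above it.

Give the inner triangles the metric $\delta$. Remove each outer triangle and glue its two interior edges to each other, starting from their common vertex. This is possible by condition 2 of Definition 2.1, and it produces a closed polyhedral surface. Subdivide this surface into acute triangles, which we call *small*, and transfer the subdivision back to the inner triangles of $\Delta$.

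Define a function $\psi$ on $\Delta$ as follows.

- On a small triangle, $\psi$ is the $\delta$-distance to the nearest of its three vertices.
- On an outer triangle we have $\delta=(d\lambda)^2$. Because of the gluing, its two interior edges are subdivided at the same values $0=\lambda_0<\dots<\lambda_n$ of $\lambda$. Put $\psi=\min_i|\lambda-\lambda_i|$.

For a point on an edge of an acute triangle, the nearest vertex is an end of that edge. So $\psi$ is continuous. It vanishes on $\partial\Delta$, and $\psi\circ f^{-1}$ is $\Lambda$-Lipschitz. Therefore the injective map $\Phi=(f,\psi)$ sends $\Delta$ into $T$, and it sends the points with $\psi>0$ into the interior of $T$.

On the outer triangles $d\psi^2=\delta$, so $\Phi$ is already an isometric embedding there.

Cut each small triangle into three at its $\delta$-circumcenter $o$. Let $abo$ be one of the pieces. Along its sides, $\psi$ is piecewise linear and $d\psi^2=\delta$. Thus $\Phi$ preserves the length of each part of the boundary of $abo$.

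**Lemma 5.1.** *The restriction of $\Phi$ to the boundary of $abo$ extends to an isometric embedding of $abo$ into $T$, under which the interior of $abo$ lies vertically above the interior of $f(abo)$.*

The lemma is proved in the Appendix. Replace $\Phi$ by this extension on every piece. The interiors of the pieces and of the outer triangles lie above disjoint open sets, and on their boundaries the map is still $\Phi$. So the resulting map is injective, and it is the required embedding. ∎

### 5.2. Proof of Theorem 1

For small $\varepsilon$, draw the belt of Subsection 3.1 in the cylinder around $\gamma$. Move the corners $(0,0)$, $(2\ell,0)$, $(\ell,0)$, $(-\ell,0)$ of the two caps to $d,e,p,q$, and keep the interior vertices of their triangulations fixed. No corner is a cone point, and no edge contains a cone point in its interior. So the edges follow this motion as geodesics.

In particular, $\beta$ becomes a geodesic from $d$ to $e$. Denote its length by $2L_\varepsilon$; then $L_\varepsilon\to L$. The surface $\Omega$ is now the union of the belt, two caps $pde$ and $qde$, and the images of these caps under $j$. By Lemma 2.2, the caps have compressions whose slopes are bounded by a constant $\Lambda$ independent of $\varepsilon$.

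Construct $\Sigma_\varepsilon$ with these numbers $L_\varepsilon$. By (1), the triangles $PDE$ and $QDE$ have the same sides as the caps $pde$ and $qde$.

The tetrahedra $T^\pm$ tend to those with bases $(-L,0,0)$, $(L,0,0)$, $(0,\pm w,0)$ and apexes $(0,\pm w/2,H)$. Choose $H$ so large that the dihedral angles at these bases exceed $\arctan\Lambda$. Then choose $\varepsilon$ so small that the same holds for $T^\pm$ and that Theorem 4 applies.

Embed the two caps in $T^+$ and $T^-$ by Theorem 5, and embed their images under $j$ by central symmetry. By Theorem 4, these embeddings and the map of the belt form an isometric embedding of $\Omega$. During the motion of Lemma 3.1, let each folded cap move rigidly with its base triangle. This is a flexion of the embedded surface. ∎

## 6. Example: the cube

Here we prove Theorem 2. Let $\Omega$ be the surface of $[-2,2]^3$, let $j(X)=-X$, and let $\gamma$ be the regular hexagon in the plane $x+y+z=0$. It is a closed geodesic of length $12\sqrt2$. The points
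$$r=(2,-2,0),\quad p=(-1,-1,2),\quad s=(-2,2,0),\quad q=(1,1,-2)$$
divide it into four arcs of length $\ell=3\sqrt2$. Let $\beta$ be the geodesic from $r$ to $s$ in the plane $z=0$ through $(2,2,0)$. Then $L=4<\ell$.

It remains to compress the two caps. Both are symmetric under $x\leftrightarrow y$. We take symmetric triangulations and symmetric maps, and list only one of each pair of mirror images. Write $[x,y]$ for the planar point $(x,\sqrt2\,y)$, and put
$$f(r)=[-4,0],\qquad f(s)=[4,0],\qquad f(p)=f(q)=[0,1].$$
All lengths on the cube are measured along its surface.

### 6.1. The cap $rsp$

Take the interior vertices $V=(2,2,2)$ and $W=(2,-2,2)$, with
$$f(V)=[0,\,0.5],\qquad f(W)=[-2.6,\,0.2].$$
The outer triangles are $rsV$ and $rpW$. The inner triangles are $rVW$ and $pVW$. The point $f(W)$ lies inside the triangle $f(r)f(V)f(p)$, so $f$ is a homeomorphism.

| Edge | $rV$ | $rW$ | $pW$ | $VW$ | $pV$ |
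|---|---|---|---|---|---|
| Squared length | 20 | 4 | 10 | 16 | 18 |
| Squared length of image | 16.5 | 2.04 | 8.04 | 6.94 | 0.5 |
| Squared defect | 3.5 | 1.96 | 1.96 | 9.06 | 17.5 |

Condition 2 of Definition 2.1 holds for $rpW$ by the table and for $rsV$ by symmetry. To two decimals, the defects in the inner triangles are $(1.40,\,1.87,\,3.01)$ and $(1.40,\,3.01,\,4.18)$. So condition 3 holds.

### 6.2. The cap $rsq$

Take the interior vertices $N=(2,2,-1)$, $U=(2,2,-2)$ and $K=(2,0,-1)$, with
$$f(N)=[0,\,0.2],\qquad f(U)=[0,\,0.5],\qquad f(K)=[-1.9,\,0.3].$$
The outer triangles are $rsN$ and $rqK$. The inner triangles are $rNK$, $NUK$ and $qUK$. In the unfolding of the faces $x=2$ and $z=-2$, the points $r,N,U,q,K$ are $(0,0)$, $(4,1)$, $(4,2)$, $(3,3)$, $(2,1)$. The point $f(K)$ lies inside the triangle $f(r)f(N)f(q)$, and $f(U)$ lies between $f(N)$ and $f(q)$. So $f$ is a homeomorphism.

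| Edge | $rN$ | $rK$ | $qK$ | $NK$ | $NU$ | $UK$ | $qU$ |
|---|---|---|---|---|---|---|---|
| Squared length | 17 | 5 | 5 | 4 | 1 | 5 | 2 |
| Squared length of image | 16.08 | 4.59 | 4.59 | 3.63 | 0.18 | 3.69 | 0.5 |
| Squared defect | 0.92 | 0.41 | 0.41 | 0.37 | 0.82 | 1.31 | 1.5 |

Condition 2 holds as before. To two decimals, the defects in the inner triangles are $(0.61,\,0.64,\,0.96)$, $(0.61,\,0.91,\,1.14)$ and $(0.64,\,1.14,\,1.22)$. So condition 3 holds.

### 6.3. Proof of Theorem 2

We have shown that the cube is admissible, so Theorem 1 applies to it.

Now move its vertices slightly, preserving central symmetry. Develop a thin strip along $\gamma$ into the plane. The involution $j$ acts there as a glide reflection close to the original one. Its axis gives an invariant closed geodesic near $\gamma$, which satisfies condition 1 of Definition 2.3.

Choose four equally spaced points on this geodesic near $r,p,s,q$. All cone points of the two caps are vertices of the triangulations above, so these geodesic triangulations persist with nearly the same edge lengths. By Lemma 2.2 the new surface is admissible, and Theorem 1 applies again. ∎

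## 7. Appendix: folding of a triangle

*Proof of Lemma 5.1.* Regard $abo$ as a planar triangle with the metric of $\Delta$. Let $m$ be the midpoint of $ab$, and let $A,B,O,M$ be the images of $a,b,o,m$ under $\Phi$. We construct a polygonal path $(x_i)$ from $o$ to $m$ and a spatial path $(X_i)$ from $O$ to $M$ such that
$$|X_iA|=|x_ia|,\qquad |X_iB|=|x_ib|,\qquad |X_{i-1}X_i|=|x_{i-1}x_i|. \tag{4}$$
The extension will map $ax_{i-1}x_i$ to $AX_{i-1}X_i$, and $bx_{i-1}x_i$ to $BX_{i-1}X_i$.

**Coordinates.** Use cylindrical coordinates $(y,\rho,\varphi)$ about the horizontal line $AB$. Let $\varphi=0$ on the half-plane containing $f(o)$, and $\varphi=\pi/2$ vertically upwards.

A point $x$ of the segment $om$ is at $\delta$-distance $\psi(x)$ from both $a$ and $b$. Therefore $|\Phi(x)A|=|xa|$ and $|\Phi(x)B|=|xb|$. For every $x$ near $om$, the equations $|XA|=|xa|$ and $|XB|=|xb|$ determine the coordinates $y(x)$ and $\rho(x)>0$ of $X$ as smooth functions of $x$, and leave $\varphi$ free.

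Consider the quadratic form
$$\omega=|dx|^2-dy^2-d\rho^2 .$$
It has the following three properties.

(a) It is negative in the direction of $ab$, because $y$ changes at the rate $|ab|/|AB|>1$ in that direction.

(b) At $x$ it is non-positive in the directions of $xa$ and $xb$. Indeed, $|xa|$ and $|xb|$ are the distances from $(y,\rho)$ to two fixed points of the $(y,\rho)$-plane.

(c) Along the curve $\Phi(om)$, traversed from $O$ to $M$, we have $d\varphi>0$ and $\rho^2d\varphi^2<\omega$. To see this, put $x=m+\tau(o-m)$. The horizontal distance from $\Phi(x)$ to $AB$ is proportional to $\tau$, and its height is
$$\psi=\sqrt{\psi(m)^2+\tau^2\delta(o-m)},\qquad \psi(m)>0.$$
This gives $d\varphi/d\tau<0$. It also gives $d\psi^2<\delta$, so $\Phi$ strictly decreases speed along $om$, which is the second inequality.

**The first step.** For a unit vector $Z$, let $\Theta(Z)$ be the sum of its angles with the rays $OA$ and $OB$. On the bisector $Z_0$ of these rays, $\Theta=\angle AOB<\angle aob$. On the upward vertical $Z_1$ we have $\Theta>\pi$, because $O$ is higher than $A$ and $B$. So $\Theta(Z)=\angle aob$ for some unit vector $Z$ that is a positive combination of $Z_0$ and $Z_1$.

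Move a short distance from $O$ in the direction $Z$, to a point $X_1$. Move the same distance from $o$ to a point $x_1$, in the direction that divides the angle $aob$ into the corresponding two angles. Then (4) holds for this step. Moreover, $\varphi(X_1)>\varphi(O)$, and $X_1$ lies above the interior of $f(abo)$.

Let $x(\tau)=x_1+\tau U$, where $U=m-x_1$ and $0\le\tau\le1$. Take the function $\tau\mapsto\varphi(\Phi(o+\tau(m-o)))$ and rescale its values affinely so that they run from $\varphi(X_1)$ to $\pi/2$. Call the result $\chi(\tau)$. The curve
$$\Gamma(\tau)=\big(y(x(\tau)),\ \rho(x(\tau)),\ \chi(\tau)\big)$$
joins $X_1$ to $M$. If the first step is short, $\Gamma$ is $C^1$-close to $\Phi(om)$. Hence it lies in the interior of $T$, and by (c),
$$0<\chi'<\sqrt{\omega(U)}/\rho . \tag{5}$$
The horizontal velocity of $\Gamma$ is close to $f(m)-f(o)$. So the distances from its projection to the lines $f(a)f(o)$ and $f(b)f(o)$ increase, and are bounded below by a positive constant.

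**The zigzag.** By (a) and (5), $\omega$ is indefinite at every $x(\tau)$. Choose a continuous vector field $V(\tau)$ that is $\omega$-orthogonal to $U$ and satisfies $\omega(V)=-\omega(U)$. Then
$$\omega(U\pm\mu V)=(1-\mu^2)\,\omega(U).$$
Choose $\mu_0\in(0,1)$ such that $\sqrt{(1-\mu_0^2)\,\omega(U)}/\rho<\chi'$ for all $\tau$.

Divide $[0,1]$ into $n$ equal parts. On a part $[\tau,\tau+1/n]$, replace the straight segment by the two steps $(U+\mu V(\tau))/(2n)$ and $(U-\mu V(\tau))/(2n)$, where $0\le\mu\le\mu_0$.

A step from $x$ to $\tilde x$ satisfies (4) when $\varphi$ increases by the angle $\alpha$ given by
$$4\rho(x)\rho(\tilde x)\sin^2\frac\alpha2=|x-\tilde x|^2-(y(x)-y(\tilde x))^2-(\rho(x)-\rho(\tilde x))^2 .$$
For large $n$, both steps have such an angle $\alpha>0$. The sum of the two angles is
$$\frac{\sqrt{(1-\mu^2)\,\omega(U)}}{n\rho}+O(n^{-2}),$$
uniformly in $\tau$ and $\mu$. By (5), this sum is greater than $\chi(\tau+1/n)-\chi(\tau)$ for $\mu=0$. By the choice of $\mu_0$, it is smaller for $\mu=\mu_0$. On each part choose $\mu$ so that equality holds.

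This gives two paths satisfying (4). The spatial one ends at $M$, and after its first step it stays within $O(1/n)$ of $\Gamma$.

**Verification.** The planar steps of the zigzag lie in the same component of $\{\omega>0\}$ as $U$. By (b), they cross the rays from $a$ and from $b$ in the same sense as $U$ does, and so does the first step. Thus the angles $x_iab$ and $x_iba$ decrease strictly to zero. The triangles $ax_{i-1}x_i$ and $bx_{i-1}x_i$ therefore tile $abo$.

The angles $\varphi(X_i)$ increase strictly within $(0,\pi/2]$. So spatial triangles of different steps lie in wedges about $AB$ with disjoint interiors, and they meet only in common edges or vertices. The two triangles of one step are not coplanar. Hence the map is an isometric embedding, and it agrees with $\Phi$ on the boundary of $abo$.

For large $n$, all the points $X_i$ lie in $T$, so by convexity the whole image does. Each $X_i$ other than $O$ and $M$ is close to $\Gamma$ and has $0<\varphi<\pi/2$, so it lies above the interior of $f(abo)$. By convexity, the same holds for the image of every interior point of $abo$. ∎
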